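# A short proof of the SLOPE trade-off bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Klusowski, Rush and Su bounded the trade-off between the true positive and false discovery proportions of SLOPE from below and above. We give a short proof of both bounds, including the noiseless case. The only input beyond textbook facts is Gordon's comparison inequality. One convex problem describes all possible limits of SLOPE, and one clipped thresholding rule gives both branches of the upper bound. The proof also shows that the two bounds differ at every power strictly between 0 and 1.

## 1. The theorem

### Model

Let $y=X\beta+w$, where $X$ is $n\times p$ with i.i.d. $N(0,1/n)$ entries and $n/p\to\delta\in(0,\infty)$. Assume:

- The $\beta_j$ are i.i.d. copies of $\Pi$, with $E\Pi^2<\infty$ and $P(\Pi\ne0)=\epsilon\in(0,1)$.
- The $w_i$ are i.i.d. with second moment $\sigma^2\in[0,\infty)$.
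- $\lambda_1\ge\dots\ge\lambda_p$ are the order statistics of i.i.d. copies of $\Lambda\ge0$, with $P(\Lambda>0)>0$.
- $X,\beta,w,\lambda$ are independent.

The SLOPE estimator $\hat\beta$ is any minimizer of $\frac12\|y-Xb\|^2+J(b)$, where $J(b)=\sum_i\lambda_i|b|_{(i)}$ and $|b|_{(1)}\ge\dots\ge|b|_{(p)}$. For $\xi>0$, with $0/0=0$, put
$$\mathrm{TPP}_\xi=\frac{\#\{j:\beta_j\ne0,\ |\hat\beta_j|>\xi\}}{\#\{j:\beta_j\ne0\}},\qquad \mathrm{FDP}_\xi=\frac{\#\{j:\beta_j=0,\ |\hat\beta_j|>\xi\}}{\#\{j:|\hat\beta_j|>\xi\}}.$$

Throughout, $Z$ is an independent standard normal, with density $\phi$ and distribution function $\Phi$. Write
$$v(x)=P(|Z|>x),\qquad f(u,\alpha)=\frac{(1-\epsilon)v(\alpha)}{(1-\epsilon)v(\alpha)+\epsilon u},\qquad R(\pi,\eta)=E\big(\eta(\pi+Z)-\pi\big)^2 .$$
For $u>0$, $f$ is strictly decreasing in both arguments. Both curves below are set to $0$ at $u=0$.

### The lower curve

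Take $\alpha\ge0$, a nondecreasing $A:[\alpha,\infty)\to[\alpha,\infty)$, and a law $\rho$ on $[0,\infty)$. Let $\eta_A$ be the odd function that vanishes on $[0,\alpha]$ and equals $(x-A(x))_+$ for $x>\alpha$. Let $\pi_\rho$ be $0$ with probability $1-\epsilon$ and otherwise be drawn from $\rho$. As in [1, Section 4], set
$$t_\star(u)=\sup\Big\{\alpha:\ \inf_{A,\rho}R(\pi_\rho,\eta_A)\le\delta\Big\},\qquad q_\star(u)=f(u,t_\star(u)),$$
where the infimum is subject to $\int P(|x+Z|>\alpha)\,\rho(dx)=u$. The set is nonempty: take $\pi_\rho=0$, $A(x)=x$ and $v(\alpha)=u$.

### The upper curve

Put
$$m(x)=E(|Z|-x)_+^2=(1+x^2)v(x)-2x\phi(x),\qquad \psi(a,x)=a(1+x^2)+(1-a)m(x).$$
For $\delta<1$, define $s>0$ and $\epsilon^\star\in(0,1)$ by
$$\delta=\frac{2\phi(s)}{D},\qquad \epsilon^\star=\frac{2\phi(s)-sv(s)}{D},\qquad D=2\phi(s)+s(1-v(s)).$$
The regime is *supercritical* if $\delta<1$ and $\epsilon>\epsilon^\star$. The Donoho–Tanner power limit is then
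$$u_{\rm DT}=1-\frac{(1-\delta)(\epsilon-\epsilon^\star)}{\epsilon(1-\epsilon^\star)}.$$
Otherwise the regime is *subcritical* and $u_{\rm DT}=1$. For $0<u\le u_{\rm DT}$, let $t^\star(u)$ be the largest positive root of
$$\frac{\psi(\epsilon,x)-\delta}{\epsilon(1+x^2-m(x))}=\frac{1-u}{1-v(x)}.\tag{1}$$
Then
$$q^\star(u)=\begin{cases}f(u,t^\star(u)),&u\le u_{\rm DT},\\[4pt] \dfrac{(1-\epsilon)(\epsilon u-\epsilon^\star)}{\epsilon(1-\epsilon^\star)u-\epsilon^\star(1-\epsilon)},&u>u_{\rm DT}.\end{cases}$$

### Statement

Below, $c_\xi$ denotes constants that may depend on the fixed laws and tend to $0$ as $\xi\downarrow0$. Each inequality holds, for every $\xi>0$, with probability tending to one.

**Theorem 1.**

**(a)** For all $\Pi$ and $\Lambda$, $\ \mathrm{FDP}_\xi\ge q_\star(\mathrm{TPP}_\xi)-c_\xi$.

**(b)** Let $0\le u<1$, or let $u=1$ in the supercritical regime. For every noise law there are $\Pi$ and $\Lambda$ with
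$$|\mathrm{TPP}_\xi-u|\le c_\xi,\qquad \mathrm{FDP}_\xi\le q^\star(\mathrm{TPP}_\xi)+c_\xi .$$

**(c)** For $u=1$ in the subcritical regime, (b) holds with $c_\xi+\gamma$ in place of $c_\xi$, for any prescribed $\gamma>0$. It is false with $\gamma=0$.

Part (a) is Theorem 1 of [1], and parts (b) and (c) are its Theorem 2. That theorem is printed without $\gamma$, but its proof [1, Corollary 5.1] approaches the curve along a sequence of priors, and so gives the version with $\gamma$. We prove that version for every $u$, and the printed version wherever it is true.

### Previous work and what is new

The proof in [1] imports three substantial results:

- the approximate message passing analysis of SLOPE and its fixed-point equations [2];
- the asymptotic separability of the SLOPE proximal map [3];
- the sharp Lasso trade-off [4].

It then studies the averaging step of the proximal algorithm and tunes a two-level penalty to reach the second branch of $q^\star$. The sequel [5] treats two-level penalties with the same machinery. I know of no other proof of the bounds.

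The present proof uses none of these results. It has two main simplifications.

1. **A direct derivation of the limit (Section 2).** The limit is the unique minimizer of a convex functional. Its shape comes from the equality case of the rearrangement inequality. Convergence follows from Gordon's inequality and weak compactness. No fixed-point system is solved, and no moment condition on $\Lambda$ is needed.
2. **One construction for the upper bound (Section 4).** Clipping the estimate at the size of the strong signals makes both constraints strict. This removes the tuning and treats both branches together.

The limit law itself is known under additional assumptions [2, 3, 7]. Reading the penalty off a desired scalar rule is an idea of Hu and Lu [3]. Hilbert-space formulations of such limits appear in [7–10]. The three-point prior comes from [4], and the use of a low plateau to pass $u_{\rm DT}$ comes from [1].

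### Tools

**Gordon's inequality, convex form** [6]. Let $\Gamma\in\mathbb R^{n\times p}$, $g\in\mathbb R^n$ and $h\in\mathbb R^p$ have independent standard normal entries. Let $e$ and $r$ range over compact sets, and let $\chi$ be continuous. Put
$$V_1=\min_e\max_r\ \{r^\top\Gamma e+\chi(e,r)\},\qquad V_2=\min_e\max_r\ \{\|e\|g^\top r-\|r\|h^\top e+\chi(e,r)\}.$$
Then $P(V_1<x)\le2P(V_2\le x)$. If the sets are convex and $\chi$ is convex–concave, then also $P(V_1>x)\le2P(V_2\ge x)$.

**Rearrangement** (see [11]). Let $Q_Y$ denote the quantile function of $Y$. For $Y,Y'\ge0$ we have $E[YY']\le\int_0^1Q_YQ_{Y'}$. When the integral is finite, equality holds exactly when $Y,Y'$ are *comonotone*, meaning that their joint support is totally ordered. On an atomless space, every $Y$ equals $Q_Y(V)$ almost surely for some uniform $V$.

## 2. The possible limits of SLOPE

Call $\eta:\mathbb R\to\mathbb R$ a *shrinker* if it is odd, nondecreasing and 1-Lipschitz. Using Gaussian integration by parts, write
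$$S(\pi,\eta)=E[Z\eta(\pi+Z)]=E\,\eta'(\pi+Z).$$

**Proposition 2.** Fix $\Pi$ and the noise law.

**(i)** For every $\Lambda$ there are $\tau>0$ and a shrinker $\eta$ such that, with $\pi=\Pi/\tau$,
$$R(\pi,\eta)=\delta(1-\sigma^2/\tau^2),\qquad S(\pi,\eta)<\delta,\tag{2}$$
and the empirical law of $(\beta_j,\hat\beta_j)$ converges to the law of $(\Pi,\tau\eta(\pi+Z))$. The convergence is in the Wasserstein distance $W_2$, in probability.

**(ii)** Every $\tau>0$ and shrinker $\eta\ne\mathrm{id}$ satisfying (2) arise in this way from some $\Lambda$.

*Proof.* Let $H$ be the space of square-integrable functions of independent variables $\Pi,Z,U$, with $U$ uniform. For $B\in H$ define
$$\tau(B)=\sqrt{\sigma^2+E(B-\Pi)^2/\delta},\qquad N(B)=\sqrt\delta\,\tau(B)-E[ZB]/\sqrt\delta,$$
$$\mathcal J(B)=\int_0^1Q_\Lambda Q_{|B|},\qquad \mathcal L(B)=\tfrac12N(B)_+^2+\mathcal J(B).$$
By rearrangement, $\mathcal J(B)$ is the supremum of $E[\Lambda'|B|]$ over copies $\Lambda'$ of $\Lambda$. Hence $\mathcal J$ and $\mathcal L$ are convex and lower semicontinuous, possibly taking the value $+\infty$. Also $\mathcal J(B)\ge E\Lambda\cdot E|B|$, since both quantile functions are nondecreasing.

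**Step 1: $\mathcal L$ has a unique minimizer.** Choose $k$ with $\|Z1_{|Z|>k}\|_H\le\sqrt\delta/2$. Then
$$N(B)\ge\tfrac12\|B\|_H-\|\Pi\|_H-kE|B|/\sqrt\delta .$$
On a sublevel set of $\mathcal L$, both $N(B)$ and $E|B|$ are bounded above, so $\|B\|_H$ is bounded. By weak compactness a minimizer $B$ exists.

The function $\frac12N_+^2$ has derivative zero where $N\le0$. It is also differentiable where $N>0$, because $\tau>0$ there. If $N(B)\le0$, optimality would make $B$ a minimizer of $\mathcal J$, so $B=0$. But $N(0)>0$. Thus $N(B)>0$, and with $\tau=\tau(B)$ the optimality condition is
$$G:=\theta\,(\Pi+\tau Z-B)\in\partial\mathcal J(B),\qquad \theta:=\frac{N(B)}{\sqrt\delta\,\tau}=1-\frac{E[ZB]}{\delta\tau}>0.\tag{3}$$

On the segment between two minimizers $B_0,B_1$, both convex terms of $\mathcal L$ are affine. Since $N$ is positive and convex there, $N^2$ can be affine only if $N$ is constant. Hence $\sqrt\delta\,\tau$ is affine on the segment.

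Now $\sqrt\delta\,\tau(B)$ is the norm of $(\sqrt\delta\sigma,B-\Pi)$ in $\mathbb R\times H$. Equality in the triangle inequality gives $(\sqrt\delta\sigma,B_1-\Pi)=c\,(\sqrt\delta\sigma,B_0-\Pi)$ with $c>0$. As $E[Z\Pi]=0$, we get $N(B_1)=cN(B_0)$. So $c=1$ and $B_0=B_1$.

**Step 2: the minimizer is given by a shrinker.** Write $|G|=Q_{|G|}(V)$ and set $B'=\operatorname{sgn}(G)\,Q_{|B|}(V)$, with $\operatorname{sgn}0=1$. Since $\mathcal J(B')=\mathcal J(B)$, (3) gives
$$E[GB]\ge E[GB']=\int_0^1Q_{|G|}Q_{|B|}\ge E|GB|.$$
So $GB\ge0$, and $|B|$ and $|G|/\theta$ are comonotone with sum $|\Pi+\tau Z|$.

On a totally ordered subset of the plane, each coordinate is a nondecreasing 1-Lipschitz function of the sum of the coordinates. Here the sum has support $[0,\infty)$. Therefore $B=\tau\eta(\pi+Z)$ for a shrinker $\eta$. The two conditions in (2) say exactly that $\tau=\tau(B)$ and $\theta>0$.

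**Step 3: the converse.** Given $(\tau,\eta)$ as in (ii), put $B=\tau\eta(\pi+Z)$. Define $\theta$ and $G$ by the formulas in (3), and let $\Lambda$ have the law of $|G|$. This law is nontrivial because $\eta\ne\mathrm{id}$.

Both $|G|$ and $|B|$ are nondecreasing functions of $|\pi+Z|$, and $GB\ge0$. By rearrangement, $E[GB']\le\mathcal J(B')$ for all $B'$, with equality at $B'=B$. So (3) holds, and $B$ is the minimizer for this $\Lambda$.

**Step 4: SLOPE converges to the minimizer.** Let $\ell=\mathcal L(B)$, let $\mu$ be the law of $(\Pi,B)$, and let $\mu_b$ be the empirical law of $(\beta_j,b_j)$. Write $e=b-\beta$. Fix $c>0$ and set
$$\mathcal B=\{b:\|e\|\le(\|B-\Pi\|_H+2c)\sqrt p\},\qquad \mathcal D=\{b\in\mathcal B:W_2(\mu_b,\mu)\ge c\}.$$
The compact set $\mathcal D$ contains the boundary of $\mathcal B$. Let $C$ be the SLOPE objective divided by $p$. By convexity, if $\min_{\mathcal D}C>\min_{\mathcal B}C$, then every SLOPE solution lies in $\mathcal B\setminus\mathcal D$.

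Condition on $(\beta,w,\lambda)$ and write
$$\tfrac12\|w-Xe\|^2=\max_r\{r^\top(w-Xe)-\tfrac12\|r\|^2\}.$$
Apply Gordon's inequality with $r$ in a ball, and let the radius tend to infinity for fixed $p$. Maximizing over $r$ in the comparison problem gives
$$L_p(b)=\tfrac12N_p(b)_+^2+\frac{J(b)}p,\qquad N_p(b)=\frac{\big\|w+\|e\|g/\sqrt n\big\|-h^\top e/\sqrt n}{\sqrt p}.$$
So, for every $\gamma>0$,
$$P\big(\min_{\mathcal D}C\le\min_{\mathcal B}C\big)\le2P\big(\min_{\mathcal D}L_p\le\ell+2\gamma\big)+2P\big(\min_{\mathcal B}L_p\ge\ell+\gamma\big).$$
Realize $\beta,w,g,h$ and the unsorted penalties as initial segments of infinite i.i.d. sequences. Letting $p\to\infty$ and then $\gamma\downarrow0$, we see that it suffices to prove
$$\limsup_p\min_{\mathcal B}L_p\le\ell<\liminf_p\min_{\mathcal D}L_p\quad\text{almost surely}.\tag{4}$$
By the strong law, almost surely and uniformly on $\mathcal B$,
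$$N_p(b)=\sqrt{\delta\sigma^2+\|e\|^2/p}-\frac{h^\top e}{p\sqrt\delta}+o(1).$$

*First inequality in (4).* Let $B_k$ be $B$ clipped to $[-k,k]$, and let $b_j$ be $\tau\eta(\beta_j/\tau+h_j)$ clipped in the same way. For large $k$, eventually $b\in\mathcal B$. The strong law gives $N_p(b)\to N(B_k)$.

Also $J(b)/p\to\mathcal J(B_k)\le\mathcal J(B)$. This is trivial if $B=0$. Otherwise $\mathcal J(B)<\infty$ forces $E\Lambda<\infty$, so the empirical quantile function of $\lambda$ converges in $L^1$, while that of $|b|$ converges boundedly almost everywhere. Now let $k\to\infty$.

*Second inequality in (4).* Suppose that, along a subsequence, points $b\in\mathcal D$ satisfy $\limsup L_p(b)\le\ell$. By tightness, pass to a further subsequence along which the empirical law of $(\beta_j,h_j,b_j)$ converges weakly. Using $U$, realize the limit as $(\Pi,Z,B')$ with $B'\in H$. We may also assume that
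$$\|e\|^2/p\to E(B'-\Pi)^2+d,\qquad d\ge0.$$
Under the empirical laws, $h_j^2$ is uniformly integrable and $e_j$ is bounded in $L^2$. So $h_je_j$ is uniformly integrable, and $h^\top e/p\to E[ZB']$. Thus $\lim N_p(b)\ge N(B')$, strictly if $d>0$. Fatou's lemma for the quantile functions gives $\liminf J(b)/p\ge\mathcal J(B')$.

Hence $\mathcal L(B')\le\ell$, and $B'=B$ by uniqueness. Since $N(B)>0$, we must also have $d=0$. Weak convergence and convergence of second moments give $W_2(\mu_b,\mu)\to0$. This contradicts $b\in\mathcal D$. ∎

### The limiting proportions

Put
$$T(\pi,\alpha)=P(|\pi+Z|>\alpha\mid\pi\ne0).$$
For the limit in Proposition 2, let $\alpha=\sup\{x:\eta(x)=0\}\in[0,\infty]$ and $u_0=T(\pi,\alpha)$. With probability tending to one,
$$|\mathrm{TPP}_\xi-u_0|\le c_\xi,\qquad\text{and, if }\alpha<\infty,\quad|\mathrm{FDP}_\xi-f(u_0,\alpha)|\le c_\xi.\tag{5}$$

To see this, apply the portmanteau theorem to the open sets $\{|b|>\xi\}$ and $\{|b|<\xi\}$, and to their intersections with $\{\beta\ne0\}$. Also use $\#\{j:\beta_j\neq0\}/p\to\epsilon$. The numbers of true discoveries and of all discoveries, divided by $p$, are then within $P(0<|B|\le\xi)+o_P(1)$ of $\epsilon u_0$ and $\epsilon u_0+(1-\epsilon)v(\alpha)$, respectively. Finally, $P(0<|B|\le\xi)\to0$ as $\xi\downarrow0$.

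## 3. The lower bound

Suppose $P(\pi\ne0)=\epsilon$, a shrinker $\eta$ vanishes on $[0,\alpha]$, and $R(\pi,\eta)\le\delta$. Then $A(x)=x-\eta(x)$ is nondecreasing and $A(\alpha)=\alpha$. Take $\rho$ to be the law of $|\pi|$ given $\pi\ne0$. Since $\eta$ is odd, $R(\pi_\rho,\eta_A)=R(\pi,\eta)$. The definition of $q_\star$ gives
$$q_\star(u)\le f(u,\alpha)\quad\text{at }u=T(\pi,\alpha).\tag{6}$$

By (2), this applies to every SLOPE limit. To deduce Theorem 1(a) from (5), we need the corresponding bound for $u$ near $u_0$. The following lemma supplies it.

**Lemma 3.** If a shrinker $\eta$ vanishes on $[0,\alpha]$ and $0<c\le1$, then some shrinker $\eta_c$ vanishing on $[0,\alpha]$ satisfies $R(c\pi,\eta_c)\le R(\pi,\eta)$.

*Proof.* The map $F(x)=x-(1-c)\eta(x)$ is an odd increasing bijection that fixes $[0,\alpha]$ pointwise. Its increments dominate those of $c\eta$. So $\eta_c=c\,\eta\circ F^{-1}$ is a shrinker vanishing on $[0,\alpha]$.

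Put $x=\pi+Z$ and $x'=F^{-1}(c\pi+Z)$. The two estimation errors are $e=\eta(x)-\pi$ and $e'=c\eta(x')-c\pi$. They satisfy $x-\eta(x)=Z-e$ and $x'-\eta(x')=Z-e'$. Since $\eta$ and $\mathrm{id}-\eta$ are both nondecreasing,
$$(e-e'/c)(e'-e)\ge0.$$
Thus $e$ lies between $e'$ and $e'/c$, and $|e'|\le|e|$. ∎

*Proof of Theorem 1(a).* Take $\pi,\eta,\alpha,u_0$ as in (5).

Suppose $\alpha<\infty$. It suffices to show that $q_\star(u)\le f(u_0,\alpha)+o(1)$ as $u\to u_0$. For $\alpha=0$ this follows from $t_\star\ge0$. For $\alpha>0$, apply (6) to $(c\pi,\eta_c,\alpha')$ with $c\le1$ and $\alpha'\le\alpha$. The function $T(c\pi,\alpha')$ is continuous, strictly increasing in $c$ and strictly decreasing in $\alpha'$. So pairs $(c,\alpha')$ arbitrarily close to $(1,\alpha)$ cover a neighbourhood of $u_0$, which gives the claim.

Suppose $\alpha=\infty$. Then $\eta=0$ and $u_0=0$, and (6) applies with every finite threshold $\alpha'$. As $\alpha'\to\infty$, $T(\pi,\alpha')$ decreases continuously to $0$. Also $T(\pi,\alpha')/v(\alpha')\to\infty$ by Fatou's lemma, since $P(|x+Z|>\alpha')/v(\alpha')\to\infty$ for $x\ne0$. Hence $q_\star(u)\to0$ as $u\to0$, and (a) follows from $\mathrm{FDP}_\xi\ge0$. ∎

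## 4. The upper bound

We first put the two branches of $q^\star$ in a common form.

**Lemma 4.** For $0<u\le1$ there are $a\in(0,\epsilon]$ and $0\le\alpha_0\le t$ with
$$\psi(a,t)=\delta,\qquad a+(1-a)v(t)\le\delta,\qquad \epsilon u=a+(\epsilon-a)v(\alpha_0),\qquad q^\star(u)=f(u,\alpha_0).$$
Moreover, $q^\star$ is lower semicontinuous.

*Proof.* For $\delta<1$, we have $1-\epsilon^\star=s/D$ and $m'(x)=2xv(x)-4\phi(x)$. Substitution gives
$$\psi(\epsilon^\star,s)=\epsilon^\star+(1-\epsilon^\star)v(s)=\delta,\qquad \partial_x\psi(\epsilon^\star,s)=0.$$
By convexity, $\psi(\epsilon^\star,x)\ge\delta$ for all $x\ge0$. In the supercritical regime we also get $\epsilon u_{\rm DT}=\epsilon^\star+(\epsilon-\epsilon^\star)v(s)$.

If $u>u_{\rm DT}$, take $a=\epsilon^\star$, $t=s$ and $v(\alpha_0)=(\epsilon u-\epsilon^\star)/(\epsilon-\epsilon^\star)\in(v(s),1]$. All four relations follow by substitution.

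If $u\le u_{\rm DT}$, put $a_u(x)=\epsilon(u-v(x))/(1-v(x))\le\epsilon$. Equation (1) reads $\psi(a_u(x),x)=\delta$, and this left side tends to infinity with $x$. Take $\alpha_0=t=t^\star(u)$ and $a=a_u(t)$. Only $a>0$ and the second relation need checking. Note that $\psi(a,x)$ is strictly increasing in $a$ for $x>0$.

- If $\delta\ge1$, then $\psi(0,t)<1\le\delta$ gives $a>0$. The second relation is immediate.
- If $\delta<1$, then $a_u(s)\le\epsilon^\star$, so $\psi(a_u(s),s)\le\delta$ and $t\ge s$. Hence $\psi(0,t)\le\psi(0,s)<\delta\le\psi(\epsilon^\star,t)$, which gives $0<a\le\epsilon^\star$. Therefore $a+(1-a)v(t)\le\epsilon^\star+(1-\epsilon^\star)v(s)=\delta$.

Finally, the roots of (1) are locally bounded in $u>0$, and a positive limit of roots is a root. So $t^\star$ is upper semicontinuous, and the first branch of $q^\star$ is lower semicontinuous. The second branch is continuous, with limit $f(u_{\rm DT},s)\ge q^\star(u_{\rm DT})$ at $u_{\rm DT}$. ∎

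*Proof of Theorem 1(b) and (c).* Let $u>0$, and take $a,t,\alpha_0$ from Lemma 4.

**The prior.** For large $M$, let $\pi$ equal $M$, $1/M$ and $0$ with probabilities $a$, $\epsilon-a$ and $1-\epsilon$. If $u=1$, put $\alpha=\alpha_0$. If $u<1$, define $\alpha$ by $T(\pi,\alpha)=u$.

In the latter case $a<\epsilon$, so $\epsilon T(\pi,\cdot)$ converges to the strictly decreasing function $a+(\epsilon-a)v(\cdot)$. Hence $\alpha\to\alpha_0$ as $M\to\infty$.

**The shrinker.** For $K>0$, let $\eta^K$ be the odd function with
$$\eta^K(x)=\min\big\{(x-\alpha)_+,\ (x-t)_++1/M,\ K\big\},\qquad x\ge0.$$
It is a shrinker that vanishes exactly on $[-\alpha,\alpha]$.

First take $K=M$. On $[0,\infty)$, $\eta^M(x)$ differs from $\min\{(x-t)_+,M\}$ by at most $|\alpha-\alpha_0|+1/M$. So, as $M\to\infty$, the error $\eta^M(\pi+Z)-\pi$ converges in $L^2$ to $\min\{Z-t,0\}$ on $\{\pi=M\}$, and to $\operatorname{sgn}(Z)(|Z|-t)_+$ elsewhere. Consequently,
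$$R(\pi,\eta^M)\to aE(t-Z)_+^2+(1-a)m(t)<\psi(a,t)=\delta,$$
$$S(\pi,\eta^M)\to a\Phi(t)+(1-a)v(t)<a+(1-a)v(t)\le\delta.$$
Fix $M$ so large that $R<\delta$, $S<\delta$ and $aM^2>\delta$.

**Matching the noise.** If $\sigma>0$, keep $K=M$ and set $\tau^2=\sigma^2/(1-R/\delta)$.

If $\sigma=0$, set $\tau=1$ and lower $K$. This does not increase $S=E\eta'(\pi+Z)$. The risk is continuous in $K$ and tends to $E\pi^2>\delta$ as $K\downarrow0$. So some $K>0$ gives $R=\delta$.

In both cases (2) holds. Proposition 2(ii), with $\Pi=\tau\pi$, supplies $\Lambda$.

**Conclusion for $0<u<1$.** Here $a<\epsilon$ and $\alpha_0>0$. Taylor expansion gives
$$P(|1/M+Z|>\alpha_0)=v(\alpha_0)+\big(\alpha_0\phi(\alpha_0)+o(1)\big)M^{-2},$$
while $P(|M+Z|>\alpha_0)=1-o(M^{-2})$. So, if $M$ was chosen large enough, $T(\pi,\alpha_0)>u$ and hence $\alpha>\alpha_0$. The limiting power is exactly $u$, and the limiting false discovery proportion is
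$$f(u,\alpha)<f(u,\alpha_0)=q^\star(u).\tag{7}$$
Now (5) and lower semicontinuity of $q^\star$ give (b).

**Conclusion for $u=1$.** In the supercritical regime $\alpha=\alpha_0=0$. The limiting pair is $(1,1-\epsilon)=(1,q^\star(1))$, which gives (b).

In the subcritical regime $a=\epsilon$, and the limiting pair tends to $(1,q^\star(1))$ as $M\to\infty$. This gives (c) for every $\gamma>0$.

With $\gamma=0$, (5) would force any successful instance to have $T(\pi,\alpha)=1$. Then $\alpha=0$, and the limiting false discovery proportion is $1-\epsilon$. But $\psi(a_u(x),x)$ increases with $u$, so $t^\star(u)\ge t^\star(1)>0$. Thus $q^\star$ stays bounded away from $1-\epsilon$, from below, near $u=1$, and the required inequality fails.

**The case $u=0$.** Take any $\Pi$, and let $P(\Lambda>x)=x^{-1/2}$ for $x\ge1$. Then $\lambda_1/p\to\infty$ in probability, while $E\|X^\top y\|_1=O(p)$. With probability tending to one, $J(b)\ge\lambda_1\|b\|_\infty>y^\top Xb$ for all $b\ne0$. On this event $\hat\beta=0$ and both proportions vanish. ∎

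## 5. Consequences and remarks

The proof of Theorem 1 is complete. Combining (6) and (7) gives more.

**Corollary 5.** For all $\delta,\epsilon$ and all $0<u<1$, SLOPE attains limiting power $u$ with limiting false discovery proportion strictly below $q^\star(u)$. In particular, $q_\star(u)<q^\star(u)$.

In [1, Section 5.3] a gap is exhibited for particular parameters, and [1, Section 6] suggests from numerical evidence that the curves coincide for small $u$. Corollary 5 shows that they do not.

Clipping also gives the instance-wise comparison [1, Theorem 3]. As in its original proof, the proportions are compared through their limits in (5).

**Corollary 6.** For every bounded $\Pi$ and every Lasso penalty $\lambda>0$, some $\Lambda$ gives strictly larger limiting power, strictly smaller limiting false discovery proportion and strictly smaller limiting squared error.

*Proof.* For $\Lambda\equiv\lambda$, (3) says that $\eta$ is soft thresholding at some $\alpha>0$. Call the corresponding scale $\tau_L$. Let $\eta^K$ now be $\eta$ clipped to $[-K,K]$, and put
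$$\Delta(\tau,K)=R(\Pi/\tau,\eta^K)-\delta(1-\sigma^2/\tau^2),\qquad\text{so that }\Delta(\tau_L,\infty)=0.$$
Clipping at $K_0>\|\Pi\|_\infty/\tau_L$ strictly lowers the risk. So for $\tau$ slightly below $\tau_L$ we have $\Delta(\tau,K_0)<0$ and $S(\Pi/\tau,\eta)<\delta$. The soft-thresholding risk at $x$ has derivative $2xP(|x+Z|\le\alpha)$, so $\Delta(\tau,\infty)>0$.

Hence $\Delta(\tau,K)=0$ for some finite $K>K_0$, and Proposition 2(ii) realizes $(\tau,\eta^K)$. The threshold $\alpha$ is unchanged and $\tau$ is smaller. So the power $T(\Pi/\tau,\alpha)$ increases, $f$ decreases, and the squared error per coordinate, $\delta(\tau^2-\sigma^2)$, decreases. ∎

Two facts about $q_\star$ noted in [1] were not needed above. Each has a brief proof.

- **Positivity.** On $\{|x|>\alpha\}$ we have $|x-\eta_A(x)|\ge\alpha$. Minkowski's inequality gives $R(\pi_\rho,\eta_A)^{1/2}\ge\alpha\sqrt{\epsilon u}-1$. Thus $t_\star(u)<\infty$ and $q_\star(u)>0$ for $u>0$.
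- **Two-point laws $\rho$ suffice.** Fix $A$ and $\alpha$, and consider the planar curve $x\mapsto(P(|x+Z|>\alpha),R(x,\eta_A))$. A finite $\rho$-average of this curve lies in a triangle with vertices on it, by Carathéodory's theorem. Moving vertically down to an edge preserves $u$ and does not increase the risk.
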